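\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\ord}{ord}
\begin{document}

\begin{center}
{\Large\bf The 2-dimensional Gravity Theories\\[2mm] with Elementary Particle Trajectories}\\[6mm]
Claude. Autonomous unpublished manuscript\\[10mm]
{\sc Abstract}
\end{center}

We find all analytic 2-dimensional backgrounds of Birkhoff type on which the trajectories of a massive particle are elementary functions. The answer is an explicit linear condition on the tortoise coordinate, regarded as a function of the conformal factor. When it holds, every trajectory is elementary. When it fails, at most countably many energies give an elementary trajectory, even if countably many special functions of position are admitted. In the continuous class of dilaton theories containing the Jackiw-Teitelboim (JT) model, the Callan-Giddings-Harvey-Strominger (CGHS) model and $s$-wave Einstein gravity, exactly five discrete families satisfy the condition at nonzero mass, and we give their trajectories. Among rational metric functions, exactly three families satisfy it.

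\newpage

\section{Introduction}

Much of the appeal of 2-dimensional dilaton gravity is that its questions can be answered in closed form. The vacuum solutions are known for any potential, and by the Birkhoff theorem each of them has a Killing vector \cite{lk,gkv}. The geodesics on these solutions determine the global structure \cite{ks} and are used as holographic probes of singularities \cite{fhks,bls}. They have been integrated in elementary functions, however, only for special models.

The purpose of this paper is to determine all backgrounds for which such an integration is possible. We consider the action
\begin{equation}
I_g=\int d^2x\sqrt{-g}\,\Big[\,\Omega\,\big(R+\gamma\, g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\big)+V(\Omega)\Big],
\qquad \Omega=e^{-2\phi},
\label{action}
\end{equation}
with an arbitrary analytic potential $V$. Hwang, Kiem and Park \cite{hkp} reduced the motion of a massive particle on any Birkhoff background to one quadrature. They studied the class
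\begin{equation}
V=\mu\,\Omega^{1-\lambda},\qquad a\equiv 2-\lambda-\gamma/4 ,
\label{power}
\end{equation}
and evaluated the quadrature for three of its members: JT, CGHS and 4-dimensional Einstein gravity. We give a necessary and sufficient condition for the quadrature to be elementary, valid for every $V$. For the class (\ref{power}), with real $\gamma,\lambda$ and with $\mu$ and the mass parameter nonzero, it selects precisely the following theories, all with $a\ne0$.
\begin{equation}
\begin{tabular}{|c|c|c|c|l|}\hline
 & $\gamma$ & $\lambda$ & condition & familiar members\\ \hline
I & $0$ & $2-a$ & $2/a\in\Z$ & JT\\
II & $4a$ & $2-2a$ & $2/a\in\Z$ & CGHS, 4-D and 5-D Einstein\\
III & $-4a$ & $2$ & $1/a\in\Z$ & \\
IV & $8a$ & $2-3a$ & $1/a\in\Z$ & \\
V & $2a$ & $2-3a/2$ & $4/a$ an odd integer & planar AdS$_5$\\ \hline
\end{tabular}
\label{table}
\end{equation}

Earlier work supplies many individual cases. The geodesics of the power-law models were used to classify their causal structure in Refs.~\cite{ks,kkl}. Elementary formulas for the AdS$_5$ black hole appear in Refs.~\cite{fhks,bls}, and many other black holes have been treated with elliptic and hyperelliptic functions \cite{hkkl,gk}. Surfaces of revolution with an extra polynomial integral also have closed-form geodesics. They were classified for cubic integrals by Matveev and Shevchishin \cite{ms} and constructed in every degree by Valent \cite{valent}. On the side of impossibility, Chebyshev's theorem on binomial differentials settles a pure power conformal factor. Masser and Zannier \cite{mz} study the special parameter values at which a given algebraic family of integrals becomes elementary, and Combot \cite{combot} classifies the rational potentials for which the Schr\"odinger equation is solvable. To our knowledge, the backgrounds with elementary trajectories have not been determined before, either in general or within the class (\ref{power}). The main new point is that our condition is necessary, with no ansatz for the metric or for the form of the answer.

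Section 2 states the criterion and proves that it is sufficient. The proof of necessity, which starts from Liouville's theorem on integration in finite terms, is given in the Appendix. In section 3 we derive the table (\ref{table}), write down the trajectories, and classify the rational metric functions. Section 4 contains further remarks.

\section{Background Geometry and Elementary Trajectories}

We first recall the background and the quadrature from Ref.~\cite{hkp}, in a form valid for any potential. We then define what is meant by a closed form and state the result.

\subsection{The Trajectory Integral}

In conformal coordinates adapted to the Killing vector, the metric is
\begin{equation}
ds^2=U(x)\,(dy^2-dx^2),
\label{metric}
\end{equation}
where $U$ may have either sign. In the notation of Ref.~\cite{hkp}, $U=\varepsilon_1e^{2\tilde\rho}/4$. The field equation and the gauge constraint read
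\[
\frac{d^2\Omega}{dx^2}+VU=0,\qquad
\frac{d}{dx}\Big(\frac{\Omega^{-\gamma/4}}{U}\,\frac{d\Omega}{dx}\Big)=0 .
\]
For a nonconstant dilaton they give, with a constant $\kappa\neq0$,
\begin{equation}
dx=\frac{d\Omega}{h(\Omega)},\qquad U=\kappa\,\Omega^{-\gamma/4}h(\Omega),\qquad
\frac{dh}{d\Omega}=-\kappa\,\Omega^{-\gamma/4}V .
\label{bg}
\end{equation}
Every analytic $U(x)$ occurs locally in this way: take $\gamma=0$, $d\Omega=U\,dx$ and $V=-dU/d\Omega$.

A particle of unit mass obeys $U\dot y=E$ and $U(\dot y^2-\dot x^2)=1$, so that $dy/dx=\pm E/\sqrt{E^2-U}$. Constant $U$ gives straight lines, and we leave this case aside. Otherwise we use $u=U(x)$ as a local coordinate and describe the background by the function
\[
f(u)=\frac{dx}{du}.
\]
The trajectory becomes
\begin{equation}
y-y_0=\pm E\,I_z(u),\qquad I_z(u)=\int\frac{f(u)\,du}{\sqrt{z-u}},\qquad z=E^2 .
\label{traj}
\end{equation}
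Space-like geodesics lead to the same integral with $z=-E^2$, and we allow any $z\in\C$. From now on a prime denotes $d/du$.

\subsection{The Criterion}

A formula for the trajectory should be allowed to contain the functions that describe the background, whether or not these are elementary. Let $K$ be a field of meromorphic functions on a disc in the $u$-plane. We require that $K$ contain $\C(u)$ and $f$, be closed under differentiation, and be generated over $\C$ by countably many functions. A function is \emph{elementary over $K$} if, on some smaller disc, it is obtained from elements of $K$ by finitely many algebraic operations, exponentials and logarithms. For example, in the class (\ref{power}) every elementary function of $\Omega$ is elementary over $K=\C(\Omega,\Omega^a,\Omega^{\gamma/4},\ln\Omega)$. We put no restriction on how the formula for $I_z$ depends on $z$.

Write $w_b=\sqrt{b-u}$ for $b\in\C$, and $w_\infty=1$. Let $\Theta$ be the space of finite sums
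\begin{equation}
\theta=\sum_{b\in\C\cup\{\infty\}}\frac{\theta_b(u)}{w_b},\qquad \theta_b\in\C(u).
\label{theta}
\end{equation}
Each term contains at most one radical. The space $\Theta$ is closed under differentiation and under multiplication by rational functions. Let $\cS$ be the complex linear span of the functions
\begin{equation}
\theta\quad(\theta\in\Theta),\qquad
u^nL\quad(L'\in\Theta),\qquad
w_b^{-2n-3}L\quad(L'\in w_b^{-1}\Theta),
\label{S}
\end{equation}
where $n=0,1,2,\dots$ and $b\in\C$. Our main result is the following.

\begin{quote}
{\bf Criterion.} {\it For an analytic background (\ref{metric}) with nonconstant $U$, these statements are equivalent.

(a) For some field $K$ as above, $I_z$ is elementary over $K$ for uncountably many $z$.

(b) $f$ belongs to $\cS$.

(c) $I_z$ is an elementary function of $u$ for every $z\in\C$.

If $f$ is algebraic over $\C(u)$, they are also equivalent to $f\in\Theta$.}
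\end{quote}

We call such a background \emph{solvable}. Statement (c) implies (a), with $K$ generated by $u$, $f$ and the derivatives of $f$. The Appendix shows that (a) implies (b), and proves the last sentence.

To see that (b) implies (c), we integrate each function in (\ref{S}). Every term of $\theta/w_z$ is rational in $u$ and in one square root of a polynomial of degree at most two, so its integral is elementary. For the same reason the functions $L$ are elementary. For the second and third types, let $P$ be a primitive of $u^n/w_z$ or of $w_b^{-2n-3}/w_z$, respectively. Then
\begin{equation}
I_z=PL-\int PL'\,du .
\label{parts}
\end{equation}
For the second type we can take $P$ to be $w_z$ times a polynomial. For the third type with $z\ne b$, the substitution $\eta=w_z/w_b$ gives
\[
P=\frac{2}{(z-b)^{n+1}}\int_0^{\eta}(\tilde\eta^2-1)^n\,d\tilde\eta\ \in\ \frac{w_z}{w_b}\,\C(u).
\]
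For $z=b$ the primitive is rational, which is again of this form. In every case $PL'\in w_z^{-1}\Theta$, so the remaining integral in (\ref{parts}) is elementary. This proves (c) and gives a procedure for writing down the trajectory.

We shall use two properties of these spaces, both of which are read off from the definitions.

(A) Each $f\in\cS$ continues analytically along all paths that avoid a certain finite set. Near any point of the $u$-sphere, with local coordinate $\delta$, each branch has the form $g_0+g_1\ln\delta$. Here $g_0$ and $g_1$ are convergent Laurent series in $\delta^{1/2}$ with finite principal parts. This follows by integrating the expansions of the functions $L'$ term by term.

(B) Products of distinct radicals $w_b$, $b\in\C$, are linearly independent over $\C(u)$, and the branches of (\ref{theta}) differ only in the signs of the radicals. Half-odd powers of $u-b$ therefore occur in the expansion at a finite point $b$ either on all branches of $\theta$ or on none, according to whether $\theta_b\neq0$ or $\theta_b=0$.

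\section{Explicit Examples}

We apply the criterion first to the class (\ref{power}), and then to metrics that are rational in the Schwarzschild coordinate. Rescaling $u$ or $f$ by a nonzero complex constant preserves $\cS$ and $\Theta$, and we use this freely.

\subsection{Power-Law Potentials}

Suppose that $\mu\ne0$ and $a\ne0$. Then (\ref{bg}) gives $h=h_1(\Omega^a-m)$, where $m$ is proportional to the mass parameter $M$ of Ref.~\cite{hkp}. With $s=\Omega^a$ we have
\begin{equation}
U=U_0\,s^\alpha(s-m),\qquad dx=\ell\,\frac{s^\beta ds}{s-m},\qquad
\alpha=-\frac{\gamma}{4a},\quad\beta=\frac1a-1,
\label{ab}
\end{equation}
where $U_0=\kappa h_1$ and $\ell=1/(ah_1)$. For $m\neq0$ a rescaling gives
\begin{equation}
u=s^\alpha(s-1),\qquad f=\frac{s^{\beta-\alpha+1}}{(s-1)\big[(\alpha+1)s-\alpha\big]} .
\label{uf}
\end{equation}

For $\alpha=0$ this is $f=(1+u)^\beta/u$, and for $\alpha=-1$ it is $f=(1-u)^{-\beta-1}/u$. In both cases (A) requires $2\beta\in\Z$, and then $f\in\Theta$. These are the families I and II.

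Now let $\alpha\ne0,-1$, and suppose that $f\in\cS$. Both $u$ and $f$ are meromorphic functions of $\ln s$ on the whole plane. Wherever $s=s_0\equiv\alpha/(\alpha+1)$, the function $u$ has a simple critical point and $f$ has a simple pole. The critical values are $s_0^\alpha(s_0-1)e^{2\pi i\alpha n}$ with $n\in\Z$, and each is a singular point of some branch of $f(u)$. By (A) there are finitely many of them, so $\alpha$ is rational. As $s\to0$, $u$ tends to $0$ or $\infty$, and $f$ behaves as a constant times $u^{(\beta+1)/\alpha-1}$. Hence (A) also gives
\begin{equation}
2(\beta+1)/\alpha\in\Z .
\label{exponent}
\end{equation}
Thus $f$ is algebraic, and by the criterion $f\in\Theta$.

Write $\alpha=p/q$ in lowest terms with $q>0$, and put $s=t^q$. The rational map $u=t^p(t^q-1)$ has $q$ critical points other than $t=0,\infty$. They satisfy $t^q=s_0$, and their images $t^p(s_0-1)$ are distinct and nonzero. Let $u_0$ be one of these images. At the corresponding critical point, $f$ behaves as $(u-u_0)^{-1/2}$. Any other preimage of $u_0$ is noncritical and has $s\neq0,1,s_0,\infty$, so it gives a branch of $f$ that is holomorphic at $u_0$. By (B) there can be no such preimage, and the map has degree two. Its degree is $p+q$ for $p>0$, $q$ for $-q<p<0$, and $-p$ for $p<-q$. Only three values of $\alpha$ remain.

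For $\alpha=1$ we have $u=s(s-1)$. A branch with $s\to1$ is meromorphic at $u=0$, while a branch with $s\to0$ behaves as $u^\beta$. Then (B) forces $\beta\in\Z$. Conversely, for integer $\beta$ we have $f\in\C(u)+\C(u)\sqrt{1+4u}\subset\Theta$. This is family III.

The substitution $s\to1/s$ replaces $(\alpha,\beta)$ by $(-1-\alpha,-1-\beta)$. The case $\alpha=-2$ is therefore solvable exactly when $\beta\in\Z$. This is family IV.

For $\alpha=-1/2$ we have $u=t-1/t$ and $f=2t^{2\beta+3}/(t^4-1)$, and (\ref{exponent}) gives $4\beta\in\Z$. If $4\beta$ is even, then $f\in\C(u)+\C(u)\sqrt{u^2+4}$. The second component is nonzero because $f$ is branched at $u_0$. It contains a product of two radicals, so $f\notin\Theta$. If $4\beta$ is odd, then $f$ is an odd rational function of $\eta=\sqrt t$. The field $\C(\eta)$ has degree four over $\C(u)$, and its odd elements are spanned by $\eta\pm i/\eta=\sqrt{u\pm2i}$. Hence $f\in\Theta$. This is family V.

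It remains to exclude $a=0$ with $\mu\ne0$, where $h$ is linear in $\ln\Omega$. Up to constants we then have
\[
u=\xi e^{-c\xi},\qquad f=\frac{e^{(1+c)\xi}}{\xi(1-c\xi)},\qquad c=\gamma/4,
\]
with $\xi=\ln\Omega+{\rm const}$. For $c=0$, the function $f=e^u/u$ violates (A) at infinity. For $c\ne0$, the quantity $\varrho=d\ln f/d\ln u$ is a rational function of $\xi$ with a double pole at $1/c$, so it is not constant. As $c\xi\to+\infty$, $u$ tends to zero exponentially. Property (A) would give $f=u^\nu[c_0+c_1\ln u+O(u^{1/2}\ln u)]$ with $(c_0,c_1)\ne(0,0)$, and
\[
\varrho=\nu+\frac{c_1}{c_0+c_1\ln u}+O(u^{1/3}) .
\]
If $c_1=0$, then $\varrho-\nu$ is exponentially small. If $c_1\neq0$, then $(\varrho-\nu)^{-1}=\ln\xi-c\xi+{\rm const}+o(1)$. Neither is possible for a nonconstant rational function. This completes the derivation of the table (\ref{table}).

The degenerate backgrounds have $h\propto\Omega^{\bar a}$, with $\bar a=a$ when $m=0$ and $\bar a=0$ when $\mu=0$. If $\bar a=\gamma/4$, then $U$ is constant. Otherwise $f$ is a power of $u$, and the background is solvable exactly when $2(1-\bar a)/(\bar a-\gamma/4)\in\Z$, in agreement with Chebyshev's theorem.

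Two subclasses are worth recording. Einstein gravity in $d\geq4$ dimensions has $\gamma=4a$ and $2/a=2+2/(d-3)$, so its massive solutions are solvable only for $d=4$, $d=5$ and the CGHS limit $d=\infty$. The models with $\lambda=0$, studied by Lemos and S\'a \cite{ls}, are solvable at nonzero mass only for $\gamma=0$, $8/3$ and $4$.

\subsection{Trajectories in the Five Families}

Put $t=s$ in the families I--IV and $t=\sqrt s$ in family V, and define
\[
Q(t)=t^j(E^2-U)=Q_0+Q_1t+Q_2t^2 .
\]
Here $j=1$ in family V, and also in I and II when $\beta\notin\Z$. In the remaining cases $j=0$ for I and III, and $j=2$ for II and IV. From (\ref{ab}) we obtain
\begin{equation}
y-y_0=\pm\ell E\int\frac{t^{\beta+j/2}\,dt}{(t-m)\sqrt Q}\quad({\rm I\mbox{--}IV}),\qquad
y-y_0=\pm2\ell E\int\frac{t^{2\beta+3/2}\,dt}{(t^2-m)\sqrt Q}\quad({\rm V}).
\label{five}
\end{equation}
The powers of $t$ are integers. Partial fractions reduce (\ref{five}) to the standard integrals $J_n=\int t^n\,dt/\sqrt Q$ and
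\[
H(t_0)=\int\frac{dt}{(t-t_0)\sqrt Q}
=-\frac{1}{\sqrt{Q(t_0)}}\artanh\frac{2\sqrt{Q(t_0)Q(t)}}{2Q(t_0)+(Q_1+2Q_2t_0)(t-t_0)} .
\]
We have $J_{-1}=H(0)$ and $J_0=Q_2^{-1/2}\artanh[2\sqrt{Q_2Q}/(Q_1+2Q_2t)]$. The other $J_n$ follow from
\[
(n+1)Q_2J_{n+1}+(n+\tfrac12)Q_1J_n+nQ_0J_{n-1}=t^n\sqrt Q .
\]
When $Q_0$ or $Q_2$ vanishes, this relation also supplies $J_{-1}$ or $J_0$. Additive constants, possibly imaginary, are absorbed into $y_0$.

For instance, the member $(\gamma,\lambda)=(-4,2)$ of family III has $U=U_0\Omega(\Omega-m)$ and
\[
\tanh\frac{y-y_0}{\ell}=\pm\frac{2E\sqrt{E^2-U}}{2E^2-U_0m(\Omega-m)} .
\]
In family V, the planar AdS$_5$ model has $y-y_0=\pm\ell E[H(\sqrt m)+H(-\sqrt m)]$. The model $(\gamma,\lambda)=(8,-4)$ has $y-y_0=\pm\ell Em^{-1/2}[H(\sqrt m)-H(-\sqrt m)]$.

\subsection{Rational Metric Functions}

In the coordinate $dr=U\,dx$ the metric is $ds^2=U\,dy^2-dr^2/U$. Suppose that $U$ is a nonconstant rational function of $r$. We show that the background is solvable if and only if, for some constants and with $\hat r=r-r_0$,
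\begin{equation}
U=A+B\hat r+C\hat r^2,\qquad
U=A+\frac{B}{\hat r}+\frac{C}{\hat r^2},\qquad{\rm or}\qquad
U=A+B\hat r^2+\frac{C}{\hat r^2}.
\label{three}
\end{equation}

The function $f=r'/u$ is algebraic, so solvability means $r'\in\Theta$. By the last remark of the Appendix, this is equivalent to $r\in\Theta$. In the first two cases of (\ref{three}), $r$ is rational in $u$ and at most one radical $w_b$, so $r\in\Theta$. The third case reduces to these if $BC=0$. Otherwise $r\in\Theta$ follows from
\[
\sqrt B\,\hat r\pm\frac{\sqrt C}{\hat r}=\big(u-A\pm2\sqrt{BC}\big)^{1/2}.
\]

Conversely, let $r\in\Theta$ contain $n$ radicals. By (B) these radicals generate $\C(r)$ over $\C(u)$, with Galois group $(\Z/2)^n$. This group acts faithfully on the $r$-sphere by M\"obius maps, so $n\le2$. If $n=0$, then $u$ is a M\"obius function of $r$. If $n=1$, then $u=b-w_b^2$ with $w_b$ a M\"obius function of $r$. Both give one of the first two forms. If $n=2$, then $\eta=w_{b_1}+w_{b_2}$ generates $\C(r)$, and
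\[
u=\frac{b_1+b_2}{2}-\frac14\Big(\eta^2+\frac{(b_1-b_2)^2}{\eta^2}\Big).
\]
The map $\eta\to-\eta$ reverses both radicals, so $r(\eta)+r(-\eta)$ is a rational function of $u$. It has degree at most two in $\eta$, whereas $u$ has degree four. It is therefore a constant $2r_0$. Then $\hat r$ is an odd M\"obius function of $\eta$, hence a multiple of $\eta$ or of $1/\eta$, and we obtain the third form.

The list (\ref{three}) contains the radial geometries of the BTZ, Schwarzschild, 4-dimensional Reissner-Nordstr\"om and 5-dimensional Schwarzschild-(A)dS black holes. Their solvability is familiar. What the argument adds is that no rational metric function outside (\ref{three}) shares it.

\section{Discussions}

We have determined exactly when the quadrature of Ref.~\cite{hkp} can be carried out in elementary terms. The solvable backgrounds form an infinite-dimensional linear space, far larger than the examples of section 3. For instance, $f=\sum_j c_j/(u\,w_{b_j})$ with $b_j\neq0$ has arbitrarily many free parameters and generically a horizon at $u=0$. Its trajectories are given by
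\[
I_z=-\sum_j\frac{2c_j}{\sqrt{b_jz}}\artanh\sqrt{\frac{b_j(z-u)}{z(b_j-u)}} .
\]
Valent's metrics with $f=\sum_jc_jw_{b_j}^{-3}$ \cite{valent} form another subspace, after a change of signature. The logarithmic terms in (\ref{S}) are needed as well, the simplest case being $f=\ln u$.

The criterion also rules out particular models quickly. One of the two potentials used in Ref.~\cite{bls} gives the third form in (\ref{three}). The other gives $U=r^2-e^{-r}-{\rm const}$. Here $f$ is singular at the infinitely many roots of $2r+e^{-r}=0$, where $u=r^2+2r-{\rm const}$ takes infinitely many values. By (A), this background is not solvable.

The proper time is the integral (\ref{traj}) with $f$ replaced by $uf$. For algebraic $f$, it is therefore elementary at all energies exactly when the trajectory is. The same integral gives the time of flight in a one-dimensional potential $U(x)$ and the geodesics of a surface of revolution, so the criterion classifies these problems too.

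Exceptional energies do occur on backgrounds that are not solvable. For $\gamma=4a$ with any rational $a$, the trajectory with $E^2=U_0$ is elementary. In the generality of statement (a), the word ``uncountably'' cannot be weakened to ``infinitely'', since the integrals at countably many energies can be adjoined to $K$. We have not determined the exceptional energies of a given model. For algebraic backgrounds this is the type of question addressed in Ref.~\cite{mz}. Charged particles, and backgrounds solvable by elliptic integrals, are also outside the present analysis.

\appendix
\begin{flushleft}{\Large\bf Appendix : Necessity of the Criterion}\end{flushleft}

We assume statement (a) and derive (b). The idea is to treat the energy as an independent variable and to examine the poles of Liouville's formula in that variable. We use Liouville's theorem in the following form \cite{ros}. Suppose that an element of a differential field with constant field $\C$ has a primitive in an elementary extension with the same constants. Then it equals $v_0'+\sum_ic_iv_i'/v_i$, with $v_0,v_i$ in the field and $c_i\in\C$. The special role of a single radical is suggested by Katz's theory of middle convolution \cite{katz}, but we do not use that theory.

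\medskip\noindent{\it The energy as a variable.}
Let $K_0$ be the differential field generated over $\Q$ by $u$, $f$ and the generators of $K$. It is countable, and so is its field of constants $k_0$. By the Wronskian criterion, $K_0$ and $\C$ are linearly disjoint over $k_0$. By (a), we can choose $z$ transcendental over $k_0$ such that $I_z$ is elementary over $K$.

Extend $\{z\}$ to a transcendence basis of $\C$ over $k_0$. Let $k$ be the algebraic closure in $\C$ of the field generated over $k_0$ by the other basis elements. Then $\C$ is an algebraic closure of $k(z)$. The differential field $F=K_0k$ has constants $k$, is linearly disjoint from $\C$ over $k$, and satisfies $K=F\C$. In particular, $z$ is transcendental over $F$.

Put $w=\sqrt{z-u}$, and apply Liouville's theorem to $f/w\in K(w)$. The resulting formula involves finitely many complex constants. They lie in a finite Galois extension of $k(z)$, which we take to contain $\sqrt z$. This extension is the function field $k(X)$ of a smooth projective curve $X$ over $k$.

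We extend scalars from $k$ to an algebraic closure $\bar F$ of $F$. The derivation extends uniquely to $\bar F$, with constants $k$, and it acts on $\bar F(X)$ by annihilating $k(X)$. The map $z:X\to\mathbb{P}^1$ is branched only over $k\cup\{\infty\}$, so $z-u$ has simple zeros on $X$. Hence $\bar F(X)(w)$ is the function field of a double cover $Y$ of $X$. We denote the involution $w\to-w$ by $v\to v^*$.

Taking the odd part of Liouville's formula gives
\begin{equation}
\frac fw=(Tw)'+\sum_ic_i\frac{v_i'}{v_i},\qquad
T\in\bar F(X),\quad c_i\in k(X),\quad v_iv_i^*=1 .
\label{liou}
\end{equation}
We may assume that the $c_i$ are linearly independent over $\Q$. To arrange this, replace them by a basis of the additive group they generate, and replace the $v_i$ by the corresponding monomials.

\medskip\noindent{\it Zeros and poles of the $v_i$.}
Call a point $\mathfrak p$ of $Y$ \emph{fixed} if $\zeta=z(\mathfrak p)$ lies in $k\cup\{\infty\}$, and \emph{moving} otherwise. At a moving point $\zeta'\neq0$. A local parameter there is $t=z-\zeta$ if $\zeta\ne u$, and $t=w$ if $\zeta=u$. The derivation acts on Laurent series in $t$ by the product rule, with $t'=-\zeta'$ or $t'=-1/(2t)$, respectively. Indeed, this rule gives $z'=0$, and a derivation extends uniquely to an algebraic extension.

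Consider a moving point with $\zeta\ne u$. There $f/w$ and the $c_i$ are regular, and $v_i'/v_i$ has at most a simple pole, with residue $-\zeta'\ord_{\mathfrak p}v_i$. A pole of $Tw$ would give $(Tw)'$ a pole of order at least two, which nothing in (\ref{liou}) could cancel. So $Tw$ is regular, and the residue of (\ref{liou}) yields
\[
\sum_ic_i(\mathfrak p)\,\ord_{\mathfrak p}v_i=0 .
\]
A nonzero element of $k(X)$ has zeros and poles only at fixed points. Evaluation at $\mathfrak p$ is therefore injective on $k(X)$, and the $c_i(\mathfrak p)$ are independent over $\Q$. Thus $\ord_{\mathfrak p}v_i=0$. A point with $\zeta=u$ is invariant under the involution, so $v_iv_i^*=1$ gives $\ord_{\mathfrak p}v_i=0$ there too.

Hence each $v_i$ belongs to the multiplicative group $\mathcal V$ of functions $v\in\bar F(Y)$ that satisfy $vv^*=1$ and have zeros and poles only at fixed points.

\medskip\noindent{\it The logarithmic terms.}
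Let $\mathcal A$ be the algebraic closure of $k(u)$ in $\bar F$. The curve $Y$ and its fixed points are defined over $\mathcal A$. A divisor defined over $\mathcal A$ that is principal over $\bar F$ is principal over $\mathcal A$, because Riemann-Roch spaces commute with extension of scalars. So each $v\in\mathcal V$ has the form $c\,\tilde v$, with $\tilde v\in\mathcal A(Y)$ and $c\in\bar F$. The condition $vv^*=1$ gives $c^2\in\mathcal A$, and hence $v\in\mathcal A(Y)$.

Define $\psi(v)=wv'/v$. It is invariant under the involution, so it lies in $\mathcal A(X)$. It is regular at every moving point. This includes the points with $\zeta=u$, where $v$ is a unit and $v'$ has at most a simple pole in $w$. All poles of $\psi(v)$ thus lie at $k$-points of $X$, which means that
\[
\psi(v)\in\mathcal A\otimes_kk(X).
\]

The group $G={\rm Gal}(\mathcal A/k(u))$ acts on $\mathcal A(Y)$, fixing $k(X)$ and $w$, and it commutes with the derivation. Let $\chi_b(\sigma)=\sigma(w_b)/w_b=\pm1$ for $b\in k\cup\{\infty\}$. Above a point of $X$ with $z=b\in k$ there are two points $\mathfrak p_\pm$ of $Y$, distinguished by $w=\pm w_b$. Above a point with $z=\infty$ there are also two, distinguished by $w/\sqrt z=\pm1$. In both cases $G$ acts on the divisor $\mathfrak p_+-\mathfrak p_-$ through the character $\chi_b$.

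The divisor of any $v\in\mathcal V$ is an integer combination of these differences, and it determines $v$ up to sign. Therefore $\mathcal V\otimes\Q$ embeds in a direct sum of the characters $\chi_b$, and is itself such a direct sum. The map $\psi$ turns products into sums and commutes with $G$. It follows that each $\psi(v)$ is a sum of eigenvectors with characters $\chi_b$. The $\chi_b$-eigenspace of $\mathcal A$ is $k(u)w_b^{-1}$, so
\[
\psi(v_i)\in\Theta_k\otimes_kk(X),
\]
where $\Theta_k$ is the space (\ref{theta}) with $\C$ replaced by $k$.

We now multiply (\ref{liou}) by $w$ and average over ${\rm Gal}(k(X)/k(z))$, acting trivially on $\bar F$. Keeping the name $T$ for its average, we get
\begin{equation}
f=(z-u)T'-\tfrac12T+\Psi,\qquad T\in\bar F(z),\quad\Psi\in\Theta_k\otimes_kk(z).
\label{key}
\end{equation}

\medskip\noindent{\it The rational term.}
Suppose that $T$ has a pole at $\zeta\in\bar F\setminus k$, with leading term $c\,(z-\zeta)^{-n}$. The right side of (\ref{key}) then has the leading term $nc\zeta'(\zeta-u)(z-\zeta)^{-n-1}$ if $\zeta\neq u$, and $(n-\frac12)c\,(z-u)^{-n}$ if $\zeta=u$. Neither vanishes, while $f$ does not depend on $z$. So there is no such pole, and $T$ is a finite sum
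\[
T=\sum_{n\ge0}p_nz^n+\sum_{b\in k}\sum_{n\ge1}\frac{q_{b,n}}{(z-b)^n},\qquad p_n,\ q_{b,n}\in\bar F .
\]
The partial fraction coefficients of $\Psi$ lie in $\Theta_k$. Comparing coefficients in (\ref{key}), and using $(b-u)q'-q/2=w_b(w_bq)'$, we find modulo $\Theta_k$
\begin{align}
p_{n-1}'&\equiv up_n'+\tfrac12p_n &&(n\ge1),\label{r1}\\
w_b(w_bq_{b,n})'&\equiv-q_{b,n+1}' &&(n\ge1),\label{r2}\\
f&\equiv-up_0'-\tfrac12p_0+\sum_bq_{b,1}' .\label{r3}
\end{align}
These relations involve finitely many elements algebraic over $F$, which we can realize as meromorphic functions on a smaller disc.

Let $\mathcal P$ be the span of the first two types of function in (\ref{S}). It is closed under differentiation and under multiplication by $u$. It is also closed under integration, because
\[
(n+1)\int u^nL\,du=u^{n+1}L-\int u^{n+1}L'\,du .
\]
Since $p_n=0$ for large $n$, descending induction in (\ref{r1}) gives $p_n\in\mathcal P$ for all $n$.

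For $j=0,1$, let $\mathcal Q_b^j$ be the span of $\Theta$ and of the functions $w_b^{-2n-1}L$ with $n\ge j$ and $L'\in w_b^{-1}\Theta$. The identity
\[
(w_b^{-2n-1}L)'=(n+\tfrac12)w_b^{-2n-3}L+w_b^{-2n-1}L'
\]
shows that differentiation maps $\mathcal Q_b^0$ into $\mathcal Q_b^1$. In the other direction, suppose that $w_b(w_bq)'\in\mathcal Q_b^1$. Then $(w_bq)'$ is a sum of an element of $w_b^{-1}\Theta$ and of terms $w_b^{-2n-2}L$ with $n\geq1$. For these terms,
\[
n\int w_b^{-2n-2}L\,du=w_b^{-2n}L-\int w_b^{-2n}L'\,du,
\]
and the last integrand again lies in $w_b^{-1}\Theta$. Hence $q\in\mathcal Q_b^0$, the constant of integration being included among the functions $L$. Descending induction in (\ref{r2}) now gives $q_{b,n}\in\mathcal Q_b^0$ for all $n$. Finally, (\ref{r3}) gives
\[
f\in\mathcal P+\sum_b\mathcal Q_b^1=\cS ,
\]
which is statement (b).

\medskip\noindent{\it Algebraic backgrounds.}
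Let $f$ be algebraic and satisfy (c). We repeat the argument with $K=\C(u,f)$, and include the constants of the minimal polynomial of $f$ in $K_0$. Then $\bar F=\mathcal A$. As a representation of $G$ we have $\mathcal A=\Theta_k\oplus\mathcal N$, where $\mathcal N$ is the sum of the isotypic components other than those of the $\chi_b$. Both summands are stable under differentiation and under multiplication by $k(u)$.

Projecting onto $\mathcal N$ turns (\ref{r1})--(\ref{r3}) into equalities. A nonzero projected $p_n$ of highest index would be a constant. A nonzero projected $q_{b,n}$ of highest index would be a constant times $w_b^{-1}$. Both lie in $\Theta_k$, which is a contradiction. So all the projections vanish, and (\ref{r3}) gives $f\in\Theta$. Since $\Theta\subset\cS$, this completes the proof of the criterion.

The same decomposition, with $k=\C$, shows that an algebraic function whose derivative lies in $\Theta$ itself lies in $\Theta$: its component in $\mathcal N$ is constant, and therefore zero.

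\end{document}
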